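\documentclass[reqno,11pt]{amsart}
\usepackage[letterpaper,hmargin=1.25in,vmargin=0.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,booktabs}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\conv}{conv}
\newcommand{\inc}[3]{\{#1,#2\}\rightsquigarrow #3}
\newcommand{\lam}[1]{\lambda_{\mathrm{simplex}}^{(#1)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Non-Separable Homothetic Triangles and Simplices]
{Non-Separable Homothetic Triangles and Simplices: Continuous Chains and Upper Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite family of convex bodies is non-separable if every hyperplane that meets its convex hull meets a member. Such a family of positive homothets of a body $K\subset\R^d$ can be covered by a homothet of $K$ whose ratio is a bounded multiple of the sum of the ratios. We show that the best multiple in the plane lies between $1.0633082$ and $1.3705$; the previous bounds were $1.0631883\ldots$ and $3/2$. The lower bound comes from proving that every value of the continuous model of Lian, Xue and Yuan is approached by finite families, a point they left open. The upper bound uses Bang's lemma. In dimension $d$ we lower the bound $(d+1)/2$ of Akopyan, Balitskiy and Grigorev to $\frac e2\ln(d+1)+\frac12$. The exact constants are not determined.
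\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Call a finite family of convex bodies in $\R^d$ \emph{non-separable}, or an \emph{NS-family}, if any hyperplane with members on both of its sides meets some member. When $\mathcal F=(\xi_i+\tau_iK)_{i=1}^n$ consists of positive homothets of one convex body $K$, its \emph{covering factor} $\lambda(\mathcal F)$ is the least $\lambda$ for which a translate of $\lambda(\sum_i\tau_i)K$ contains every member. Put
\[
\lam d=\sup\{\lambda(\mathcal F):\mathcal F\text{ is an NS-family of positive homothets of a $d$-simplex}\}.
\]
Bezdek and L\'angi \cite[Section~2]{BL16} proved that the supremum does not change if the simplex is replaced by an arbitrary convex body in $\R^d$. The upper bounds below therefore hold for all convex bodies.

Goodman and Goodman \cite{GG45} showed that $\lambda(\mathcal F)\le1$ for disks and conjectured the same for every $K$. Bezdek and L\'angi \cite{BL16} refuted this with three triangles of factor $\frac23+\frac2{3\sqrt3}=1.0515\ldots$. They asked for the value of $\lam d$, and whether it is bounded independently of $d$. The best upper bound so far is
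\begin{equation}\label{eq:abg}
\lam d\le\frac{d+1}2,
\end{equation}
due to Akopyan, Balitskiy and Grigorev \cite[Corollary~2.3]{ABG18}; see also the overview in \cite{BL25}. The best lower bound is that of Lian, Xue and Yuan \cite[Theorem~1.1]{LXY26}, whose family of $303$ triangles gives
\begin{equation}\label{eq:lxy}
\lam2\ge\frac{250000000}{235141779}=1.0631883\ldots.
\end{equation}
They also formulated a continuous minimization problem with objective $S_{\mathrm{cont}}$, recalled in Section~\ref{subsec:model}, and found the numerical candidate $1/S_{\mathrm{cont}}\approx1.0633083$. Whether finite families approach that value was left open.

Our first result shows that they approach every value of the model, and improves \eqref{eq:lxy}.

\begin{theorem}\label{thm:lower}
For every feasible point of the continuous model there are finite, cyclically symmetric NS-families of positive homothetic triangles whose covering factors converge to $1/S_{\mathrm{cont}}$. Thus $\lam2\ge1/\inf S_{\mathrm{cont}}$. Moreover,
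\[
\lam2>1.0633082.
\]
\end{theorem}

The families have the contact pattern of \cite{LXY26}. There, each small triangle makes two exact vertex contacts, and this prevents a finite chain from having the same endpoints as a continuous solution. We keep only one of the two contacts exact. The triangles can then be placed directly on the limiting curve, and their total scale is a Riemann sum.

The second result improves \eqref{eq:abg} in the plane.

\begin{theorem}\label{thm:upper}
We have
\[
\lam2\le\Bigl(\frac{91}{200}+\frac{3969}{14450}\Bigr)^{-1}<1.3705.
\]
\end{theorem}

The constant in \eqref{eq:abg} is sharp if only hyperplanes parallel to facets are forbidden to separate \cite[Theorem~3.1]{ABG18}, so other directions must be used. We search an interval of directions for a separating line by the maximization argument of Bang \cite{Bang51}. As in Ball's work \cite{Ball91}, the inner product is adapted to the family. Polyanskii \cite{Pol20} applied Bang's lemma earlier to non-separable spherical caps, and we borrow his observation that non-separability leaves only two extremal sign patterns.

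In high dimensions, the linear bound \eqref{eq:abg} can be replaced by a logarithmic one.

\begin{theorem}\label{thm:dimension}
For every $d\ge2$,
\[
\lam d\le\frac e2\ln(d+1)+\frac12.
\]
For $d\ge3$ we also have $\lam d\le\sqrt{d+1}$. Hence \eqref{eq:abg} is not sharp for any $d\ge4$.
\end{theorem}

Section~\ref{sec:coordinates} fixes coordinates. Sections~\ref{sec:chains} and~\ref{sec:explicit} prove Theorem~\ref{thm:lower}, with the arithmetic in Appendix~\ref{app:series}. Sections~\ref{sec:upper} and~\ref{sec:dimension} prove the upper bounds, and Section~\ref{sec:questions} states what remains open.

\section{Coordinates and projections}\label{sec:coordinates}

We use the coordinates of \cite[Section~2]{LXY26}, in any dimension. Let
\[
\Pi=\{z\in\R^{d+1}:z_1+\dots+z_{d+1}=1\},\qquad\Sigma=\Pi\cap\R_{\ge0}^{d+1},
\]
and let $e_1,\dots,e_{d+1}$ be the standard basis. The positive homothets of $\Sigma$ in $\Pi$ are the sets
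\[
T(x)=\{z\in\Pi:z\ge x\}=x+t(x)\Sigma,\qquad t(x)=1-\sum_rx_r>0,
\]
where $z\ge x$ is meant in each coordinate. The number $t(x)$ is the \emph{scale} of $T(x)$. For a family $T_i=T(x^{(i)})$, $1\le i\le n$, write $t_i=t(x^{(i)})$ and $S=\sum_it_i$.

Since $T(x)\subseteq T(x')$ exactly when $x\ge x'$, the smallest positive homothet of $\Sigma$ containing the family is $T(x')$ with $x'_r=\min_ix_r^{(i)}$. Call the family \emph{normalized} if all these minima vanish. Any family can be normalized by a homothety, which affects neither non-separability nor the covering factor. For a normalized family,
\begin{equation}\label{eq:factor}
\lambda(\mathcal F)=1/S.
\end{equation}

Given $a\in[0,1]^{d+1}$, number the members so that $a\cdot x^{(i)}$ is nondecreasing in $i$. Define a step function on $[0,S)$ by
\[
q_a(p)=a\cdot x^{(i)}\qquad\text{for }t_1+\dots+t_{i-1}\le p<t_1+\dots+t_i.
\]
The next lemma is the one-dimensional step in the argument of Goodman and Goodman \cite{GG45}.

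\begin{lemma}[Projection]\label{lem:projection}
For an NS-family numbered in this way,
\[
a\cdot x^{(i)}\le a\cdot x^{(1)}+t_1+\dots+t_{i-1}\qquad(1\le i\le n).
\]
In particular, $q_a(p)\le\min_ja\cdot x^{(j)}+p$.
\end{lemma}

\begin{proof}
On $T_i$, the function $z\mapsto a\cdot z$ takes values in $[a\cdot x^{(i)},a\cdot x^{(i)}+t_i]$. If $i\ge2$ and $a\cdot x^{(i)}>a\cdot x^{(j)}+t_j$ for all $j<i$, a level set of this function strictly separates $T_1,\dots,T_{i-1}$ from the other members. Hence $a\cdot x^{(i)}\le a\cdot x^{(j)}+t_j$ for some $j<i$, and induction completes the proof.
\end{proof}

\section{Cyclic chains along a curve}\label{sec:chains}

In this section $d=2$. For convex sets we write $\inc XYZ$ if $Z$ meets $\conv(X\cup Y)$.

\subsection{The segment relations}

The following criterion is \cite[Lemma~5.1]{LXY26}. We include its short proof.

\begin{lemma}\label{lem:chain}
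Let $P_{k,i}$, with $0\le k\le m$ and $i\in\mathbb Z/3\mathbb Z$, be planar convex bodies, and write $C_i=P_{0,i}$. They form an NS-family if, for all $i$ and $1\le k\le m$,
\begin{gather}
\inc{P_{k-1,i}}{C_{i-1}}{P_{k,i}},\label{eq:R1}\\
\inc{P_{k,i}}{P_{m,i-1}}{P_{k-1,i}},\label{eq:R2}\\
\inc{P_{m,i}}{C_{i-1}}{P_{m,i+1}}.\label{eq:R3}
\end{gather}
\end{lemma}

\begin{proof}
Take a line that misses every member. If $\inc XYZ$ and $X,Y$ lie on one side of it, then so does $Z$. Two of $C_0,C_1,C_2$ lie on a common side $U$, and by shifting the index $i$ we may take them to be $C_0$ and $C_1$. By \eqref{eq:R1}, all $P_{k,1}$ lie in $U$. By \eqref{eq:R3}, so does $P_{m,2}$. Now \eqref{eq:R2} with $i=2$ and decreasing $k$ puts all $P_{k,2}$ in $U$, including $C_2$. Finally, \eqref{eq:R1} puts all $P_{k,0}$ in $U$. So the line does not separate.
\end{proof}

\subsection{Placing the triangles}

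Fix real numbers $u,v,\kappa,\ell,s_*$ such that
\begin{equation}\label{eq:data}
0<u<v<\ell,\qquad0<s_*<1,\qquad u+v+\kappa=1,\qquad u+s_*v=\ell=\kappa+s_*u.
\end{equation}
Then $\kappa-u=s_*(v-u)>0$. Put
\[
\delta=\ell-v>0,\qquad\beta=\kappa-\delta=1-u-\ell=v-s_*u>0.
\]
A \emph{profile} is a positive, nondecreasing Lipschitz function $g$ on an interval $[s_0,s_*]$, where $0\le s_0<s_*$, such that
\begin{gather}
(1-s_0)g(s_0)=\ell-\kappa,\qquad g(s_*)=v-u,\label{eq:ends}\\
(\beta+\delta s)g'(s)\le g(s)\bigl(\beta-sg(s)\bigr)\quad\text{almost everywhere}.\label{eq:ineq}
\end{gather}
Its \emph{cost} is
\[
S(g)=3\Bigl(u+s_0g(s_0)+\int_{s_0}^{s_*}g(s)\,ds\Bigr).
\]

\begin{proposition}\label{prop:profile}
For every profile $g$ and every $m\ge1$ there is a normalized, cyclically symmetric NS-family of $3(m+1)$ triangles whose total scale $S_m$ satisfies
\begin{equation}\label{eq:riemann}
0\le S_m-S(g)\le\frac3m(s_*-s_0)\bigl(g(s_*)-g(s_0)\bigr).
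\end{equation}
Consequently $\lam2\ge1/S(g)$.
\end{proposition}

\begin{proof}
Consider the curve in $\Pi$ given by
\[
z(s)=\mathbf b+g(s)(-1,\,1-s,\,s),\qquad\mathbf b=(v,\kappa,u).
\]
By \eqref{eq:data} and \eqref{eq:ends}, $z_2(s_0)=\ell$ and $z(s_*)=(u,v,\kappa)$. Set
\[
y=z_2=\kappa+(1-s)g>0,\qquad\sigma=\frac{\ell-z_1}{y}=\frac{\delta+g}{y}.
\]
Inequality \eqref{eq:ineq} gives $g'\le g$, so $y'=(1-s)g'-g\le0$. Thus $y$ is nonincreasing and $\sigma$ is nondecreasing. Differentiating $\sigma$ and using \eqref{eq:ineq} once more, we get
\begin{equation}\label{eq:sigma}
y\sigma'=\frac{(\beta+\delta s)g'+(\delta+g)g}{y}\le\frac{g(\beta-sg+\delta+g)}{y}=g.
\end{equation}

Let $h=(s_*-s_0)/m$ and $s_k=s_0+kh$. Define the scales
\[
t_0=z_3(s_0)=u+s_0g(s_0),\qquad t_k=hg(s_k)\quad(1\le k\le m).
\]
With $\rho(x_1,x_2,x_3)=(x_3,x_1,x_2)$, put
\[
P_{k,i}=\rho^i\,T\bigl(z(s_k)-t_ke_3\bigr),\qquad C_i=P_{0,i}.
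\]
The vertices of $P_{k,0}$ are $z(s_k)$ and $z(s_k)+t_k(e_r-e_3)$ for $r=1,2$. The vectors $z(s_k)-t_ke_3$ are nonnegative, because $z_1\ge u$, $z_2>0$, and $h\le s_k$ for $k\ge1$. For $k=0$ the vector is $(v-g(s_0),\ell,0)$. Hence the family is normalized. Its total scale is $S_m=3\sum_kt_k$, and \eqref{eq:riemann} follows from the monotonicity of $g$.

By symmetry, it suffices to verify \eqref{eq:R1}--\eqref{eq:R3} for $i=0$. We use the two points
\[
\mathbf q=(\ell,0,1-\ell)\in C_{-1},\qquad\mathbf b=\rho^{-1}z(s_*)\in P_{m,-1}.
\]

For \eqref{eq:R1}, take $\theta=y(s_k)/y(s_{k-1})\in(0,1]$. Comparing the first two coordinates gives
\[
\theta z(s_{k-1})+(1-\theta)\mathbf q=z(s_k)+\alpha(e_1-e_3),\qquad
\alpha=y(s_k)\bigl(\sigma(s_k)-\sigma(s_{k-1})\bigr).
\]
By \eqref{eq:sigma} and the monotonicity of $y$, $\sigma$ and $g$,
\[
0\le\alpha\le\int_{s_{k-1}}^{s_k}y\sigma'\,ds\le\int_{s_{k-1}}^{s_k}g\,ds\le t_k.
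\]
So this point lies on an edge of $P_{k,0}$.

For \eqref{eq:R2}, note that $P_{k,0}$ has the vertex
\[
z(s_k)+t_k(e_2-e_3)=\mathbf b+g(s_k)(-1,\,1-s_{k-1},\,s_{k-1}).
\]
Since $0<g(s_{k-1})\le g(s_k)$, the segment from this vertex to $\mathbf b$ contains $z(s_{k-1})\in P_{k-1,0}$.

For \eqref{eq:R3}, the relations \eqref{eq:data} give
\[
\frac uv\,z(s_*)+\Bigl(1-\frac uv\Bigr)\mathbf q=(\kappa,u,v)=\rho z(s_*)\in P_{m,1}.
\]

Lemma~\ref{lem:chain} now shows that the family is NS. By \eqref{eq:factor}, its covering factor is $1/S_m$, which tends to $1/S(g)$.
\end{proof}

\subsection{The continuous model}\label{subsec:model}

We recall the model of \cite[Section~7]{LXY26}, writing $\ell$ for the parameter called $d$ there. Its parameters satisfy
\[
0<u<v<\ell<u+v,\qquad0<c<v,\qquad u^2+uv+v^2=\ell u+(1-\ell)v.
\]
As above, $\kappa=1-u-v$ and $\delta=\ell-v$. With constants $R_0,Y_0$, one sets
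\begin{gather*}
R=R_0e^{-\delta t},\qquad Y=Y_0e^{-\kappa t},\qquad E=\frac{\delta\kappa}{1-\kappa R+\delta Y},\\
x=v-ER,\qquad y=EY,\qquad A=1-u-x-y,\qquad B=x+y-\ell.
\end{gather*}
At a feasible point, the curve $(x,y)$ runs from $(c,\ell)$ at $t=0$ to $(u,v)$ at some $t=t_*>0$. Along it $E$ is finite, $A\ge0$ and $B>0$. The model imposes further inequalities, which we do not need. Its objective is
\[
S_{\mathrm{cont}}=3\Bigl(1-c-\ell+\int_0^{t_*}E\,dt\Bigr).
\]

\begin{lemma}\label{lem:model}
Every feasible point of the model gives a profile $g$ with $S(g)=S_{\mathrm{cont}}$.
\end{lemma}

\begin{proof}
With $s_*=(\ell-u)/v\in(0,1)$, the quadratic equation says that $\kappa+s_*u=\ell$. So \eqref{eq:data} holds. Put $r=v-x=ER$. The definitions give
\[
E=\kappa(\delta+r)-\delta y,\qquad\dot E=E(y-r),\qquad\dot r=rB,\qquad\dot y=-yA.
\]
Thus $r$ is positive and increasing. Let $s=A/r\ge0$. Since $A=\kappa+r-y$, we obtain
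\[
y=\kappa+(1-s)r,\qquad B=\beta-sr,\qquad E=r(\beta+\delta s),
\]
and
\[
\dot s=\frac{rB+yA}{r}-sB=B+s(\delta+r)=\beta+\delta s>0.
\]
Hence $s$ increases from some $s_0\ge0$ to $(\kappa-u)/(v-u)=s_*$, and we may write $r=g(s)$. Then \eqref{eq:ineq} holds with equality, and the endpoint conditions give \eqref{eq:ends}. Finally, $E\,dt=g\,ds$ and $1-c-\ell=u+s_0g(s_0)$.
\end{proof}

\section{An explicit profile}\label{sec:explicit}

All terminating decimals in this section are exact. Take $s_0=0$, $s_*=7/20$, and
\[
(u,v,\kappa,\ell)=\frac{(269.4988,\ 400,\ 315.17422,\ 409.4988)}{H},\qquad H=984.67302.
\]
These numbers satisfy \eqref{eq:data}, with $H\delta=9.4988$ and $H\beta=305.67542$. Let $\varepsilon=\delta/\beta$, and let $\gamma$ solve
\begin{equation}\label{eq:ode}
(1+\varepsilon s)\gamma'=\gamma(1-s\gamma),\qquad\gamma(0)=\frac{\ell-\kappa}{\beta}=\frac{94.32458}{305.67542}.
\end{equation}
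The following estimates are proved in Appendix~\ref{app:series}.

\begin{lemma}\label{lem:series}
The solution exists on $[0,s_*]$ and satisfies $0<\gamma<1$ there. Moreover,
\[
\gamma(s_*)>0.4269274,\qquad\frac1{s_*}\int_0^{s_*}\gamma(s)\,ds<0.36624668.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The statements about the continuous model follow from Lemma~\ref{lem:model} and Proposition~\ref{prop:profile}.

For the numerical bound, put $g=\min\{\beta\gamma,\,v-u\}$. By \eqref{eq:ode} and Lemma~\ref{lem:series}, $\gamma$ is increasing and
\[
\gamma(0)<\frac{v-u}{\beta}=\frac{130.5012}{305.67542}<0.42692736<\gamma(s_*).
\]
So $g$ is nondecreasing and satisfies \eqref{eq:ends}. Where $g=\beta\gamma$, inequality \eqref{eq:ineq} is an equality. Where $g$ is constant, it holds because $g<\beta$. Thus $g$ is a profile, and
\[
H\cdot S(g)<3\,(269.4988+0.35\cdot305.67542\cdot0.36624668)<926.04664.
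\]
Proposition~\ref{prop:profile} gives $\lam2>984.67302/926.04664>1.0633082$.
\end{proof}

For this profile, \eqref{eq:riemann} gives $S_m<0.9404611+0.0386/m$. The family with $m=400$ therefore already improves on \eqref{eq:lxy}.

\section{An upper bound in the plane}\label{sec:upper}

Let $(T_i)_{i=1}^n$ be a normalized NS-family of triangles. For $j=1,2,3$, choose a point $p^{(j)}$ of its union with $p^{(j)}_j=0$. The six remaining coordinates of these points add up to $3$, so $\sum_{j\ne r}p^{(j)}_r\le1$ for some $r$. After permuting the coordinates, we may assume that the union contains points
\begin{equation}\label{eq:PQ}
P=(P_1,\,1-P_1,\,0),\qquad Q=(Q_1,\,0,\,1-Q_1),\qquad P_1+Q_1\le1.
\end{equation}
Put $y_i=x^{(i)}_1-\frac12$, and for $k>0$ define
\[
N(k)=\sum_i\frac{t_i|y_i|}{k^2+y_i^2},\qquad W(k)=\sum_i\frac{t_ik^2}{k^2+y_i^2}.
\]

The proof has two parts. First we show that the total scale is at least $1/2$ even after the members far from the line $z_1=1/2$ are discounted. Then we use Lemma~\ref{lem:projection}, which forces many members to be far from that line.

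\subsection{A weighted width inequality}

\begin{lemma}\label{lem:bang}
If $N(k)\le1$, then $W(k)\ge1/2$.
\end{lemma}

\begin{proof}
If $N(k)=1$, then $N(k')<1$ for all $k'>k$. By continuity of $W$, we may therefore assume that $N(k)<1$. Choose $\vartheta>1$ with $\vartheta N(k)\le1$, and set
\[
w_i=\frac{\vartheta t_ik^2}{k^2+y_i^2}.
\]
For $0\le s\le1$, consider the affine function $f_s(z)=z_3+s(z_1-\frac12)$, which is not constant on $\Pi$. It maps $T_i$ onto the interval of length $t_i$ with midpoint
\[
c_i(s)=x^{(i)}_3+\tfrac12t_i+sy_i.
\]

For $I\subseteq[n]=\{1,\dots,n\}$, put
\[
w(I)=\sum_{i\in I}w_i,\qquad
s(I)=\frac12+\frac1{2k^2}\Bigl(\sum_{i\in I}w_iy_i-\sum_{i\notin I}w_iy_i\Bigr).
\]
Since $\sum_iw_i|y_i|=\vartheta k^2N(k)\le k^2$, we have $s(I)\in[0,1]$. Also $s(\varnothing)+s([n])=1$. Define
\[
F(I)=\sum_{i\in I}w_i\bigl(c_i(0)-h_0\bigr)+\frac{k^2}2s(I)^2+\frac12w(I)^2,
\]
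where $h_0\in\R$ is chosen so that $F(\varnothing)=F([n])$.

Let $I'$ arise from $I$ by inserting an index $i$ (put $\epsilon=1$) or deleting it (put $\epsilon=-1$). Then $s(I')=s(I)+\epsilon w_iy_i/k^2$. Using $w_i(1+y_i^2/k^2)=\vartheta t_i$, we find
\[
F(I')-F(I)=w_i\Bigl[\epsilon\bigl(c_i(s(I))-h_0+w(I)\bigr)+\frac{\vartheta t_i}2\Bigr].
\]
If $I$ maximizes $F$, all these differences are nonpositive. Because $\vartheta>1$, it follows that
\begin{equation}\label{eq:sides}
\begin{aligned}
f_{s(I)}&>h_0-w(I)\quad\text{on $T_i$ for }i\in I,\\
f_{s(I)}&<h_0-w(I)\quad\text{on $T_i$ for }i\notin I.
\end{aligned}
\end{equation}
The family is NS, so a maximizer must be $\varnothing$ or $[n]$. By the choice of $h_0$, both are maximizers.

Write $s=s([n])$. Applying \eqref{eq:sides} to these two sets gives
\[
f_{1-s}(Q)<h_0,\qquad f_s(P)>h_0-\vartheta W(k).
\]
Therefore, by \eqref{eq:PQ},
\[
\vartheta W(k)>f_{1-s}(Q)-f_s(P)=\frac12+s(1-P_1-Q_1)\ge\frac12.
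\]
Let $\vartheta$ decrease to $1$.
\end{proof}

\subsection{Bounding the total scale}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By \eqref{eq:factor}, we must bound $S$ from below. The function $N$ is continuous and tends to $0$ as $k\to\infty$.

Suppose first that $N(k)<1$ for all $k$. Letting $k\to0$ in Lemma~\ref{lem:bang} shows that the members with $x_1^{(i)}=1/2$ have total scale at least $1/2$. By Lemma~\ref{lem:projection} with $a=e_1$, so do the members with $x_1^{(i)}<1/2$. Hence $S\ge1$.

Otherwise, fix $k$ with $N(k)=1$. Then $S\ge W(k)\ge1/2$. For $0<\tau<1$, expanding the square gives the identity
\begin{equation}\label{eq:identity}
S=(1-\tau^2)W(k)+2k\tau N(k)+\sum_it_i\frac{(|y_i|-k\tau)^2}{k^2+y_i^2}.
\end{equation}
Define $G(\xi)=(\xi-\tau)^2/(1+\xi^2)$ for $\xi\ge\tau$, and $G(\xi)=0$ for $\xi<\tau$. This function is nonnegative and nondecreasing on $\R$. The last sum in \eqref{eq:identity} is at least $\sum_it_iG(-y_i/k)$. Lemma~\ref{lem:projection} gives $q_{e_1}(p)\le p$, so
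\[
\sum_it_iG\Bigl(-\frac{y_i}k\Bigr)
=\int_0^SG\Bigl(\frac{1/2-q_{e_1}(p)}k\Bigr)dp
\ge\int_0^{1/2}G\Bigl(\frac{1/2-p}k\Bigr)dp
=k\int_0^{1/(2k)}G.
\]
Since $G$ is nondecreasing, for every $\xi_0>0$ we have
\[
\int_0^{1/(2k)}G\ge\int_0^{\xi_0}G+\Bigl(\frac1{2k}-\xi_0\Bigr)G(\xi_0).
\]
Substitution in \eqref{eq:identity} yields
\begin{equation}\label{eq:linear}
S\ge\frac{1-\tau^2}2+\frac{G(\xi_0)}2+k\Bigl(2\tau-\xi_0G(\xi_0)+\int_0^{\xi_0}G\Bigr).
\end{equation}

Choose $\tau=3/10$ and $\xi_0=15/8$. Then $G(\xi_0)=3969/7225$, so $\xi_0G(\xi_0)<1.0301$. Also
\[
\int_0^{\xi_0}G=\frac{63}{40}-\frac3{10}\ln\frac{7225}{1744}-\frac{91}{100}\arctan\frac{126}{125}=0.43025\ldots.
\]
The coefficient of $k$ in \eqref{eq:linear} is therefore positive, and
\[
S\ge\frac{91}{200}+\frac{3969}{14450}=0.729671\ldots>\frac1{1.3705}.\qedhere
\]
\end{proof}

\section{A logarithmic bound in higher dimensions}\label{sec:dimension}

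The proof of \eqref{eq:abg} in \cite{ABG18} works with the mean position of the members, weighted by scale. We use instead the mean of each coordinate over its lowest values, and compare these means along a geometric sequence of cutoffs.

\begin{proposition}\label{prop:scales}
For every integer $k\ge1$ and every $0<\vartheta\le1/2$,
\[
\lam d\le\frac k{2\vartheta}+\frac{(d+1)\vartheta^k}2.
\]
\end{proposition}

\begin{proof}
Take a normalized NS-family and put $V=\sum_it_i^2$. For $a\in[0,1]^{d+1}$ and $0<p\le S$, define
\[
\phi_a(p)=\frac1p\int_0^pq_a
=\frac1p\min\Bigl\{\sum_i\theta_i\,a\cdot x^{(i)}:0\le\theta_i\le t_i,\ \sum_i\theta_i=p\Bigr\}.
\]
Abbreviate $q_r=q_{e_r}$ and $\phi_r=\phi_{e_r}$, and let $\phi=\sum_r\phi_r$. The second expression shows that $\sum_ra_r\phi_r(p)\le\phi_a(p)$.

Set $\eta(p)=p/2$ for $p<S$, and
\[
\eta(S)=\frac1S\sum_{j<i}t_it_j=\frac S2-\frac V{2S}.
\]
By Lemma~\ref{lem:projection}, $\phi_a(p)\le a\cdot x^{(j)}+\eta(p)$ for every $j$. Hence
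\[
\sum_ra_r\bigl(\phi_r(p)-x^{(j)}_r\bigr)\le\eta(p)
\]
for all $a$ and $j$. For each $j$, take $a_r=1$ when the bracket is positive and $a_r=0$ otherwise. Multiply the resulting inequality by $t_j$ and sum over $j$. With $\xi_+=\max\{\xi,0\}$, this gives
\[
\sum_r\int_0^S\bigl(\phi_r(p)-q_r(p')\bigr)_+\,dp'\le S\eta(p).
\]
The $r$th integral is at least
\[
\int_0^{\vartheta p}\bigl(\phi_r(p)-q_r(p')\bigr)\,dp'=\vartheta p\bigl(\phi_r(p)-\phi_r(\vartheta p)\bigr).
\]
Therefore $\phi(p)-\phi(\vartheta p)\le S\eta(p)/(\vartheta p)$. Add these inequalities for $p=S,\vartheta S,\dots,\vartheta^{k-1}S$ to obtain
\[
\phi(S)-\phi(\vartheta^kS)\le\frac{kS}{2\vartheta}-\frac V{2\vartheta S}\le\frac{kS}{2\vartheta}-\frac VS.
\]

Now $\phi(S)=S^{-1}\sum_it_i(1-t_i)=1-V/S$. The family is normalized, so $q_r(p)\le p$ for every $r$, and thus $\phi(\vartheta^kS)\le(d+1)\vartheta^kS/2$. Consequently
\[
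1\le\frac{kS}{2\vartheta}+\frac{(d+1)\vartheta^kS}2,
\]
and \eqref{eq:factor} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dimension}]
Write $\ln(d+1)=k+f$, where $k\ge1$ is an integer and $0\le f<1$. Proposition~\ref{prop:scales} with $\vartheta=1/e$ gives
\[
\lam d\le\frac{ek+e^f}2=\frac e2\ln(d+1)+\frac{e^f-ef}2.
\]
The function $e^f-ef$ decreases on $[0,1]$, so it is at most $1$ there. For the second bound, take $k=1$ and $\vartheta=(d+1)^{-1/2}$, which is at most $1/2$ when $d\ge3$.
\end{proof}

\section{Remaining questions}\label{sec:questions}

Theorems~\ref{thm:lower} and~\ref{thm:upper} leave a gap in the plane. Lian, Xue and Yuan asked whether $\lam2$ equals the reciprocal of the infimum of their model. We have proved one of the two inequalities. We know no family that exceeds the model, but we have proved neither the reverse inequality nor that the numerical candidate is the optimum of the model. The question of Bezdek and L\'angi whether $\lam d$ is bounded also remains open. Theorem~\ref{thm:dimension} shows only that its growth is at most logarithmic.

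\appendix
\section{Verification of the series estimates}\label{app:series}

\begin{proof}[Proof of Lemma~\ref{lem:series}]
The formal solution $\gamma=\sum_{j\ge0}\gamma_js^j$ of \eqref{eq:ode} has rational coefficients, determined by
\begin{equation}\label{eq:recurrence}
(j+1)\gamma_{j+1}=(1-j\varepsilon)\gamma_j-\sum_{i=0}^{j-1}\gamma_i\gamma_{j-1-i},
\qquad\varepsilon=\frac{9.4988}{305.67542}<\frac1{32}.
\end{equation}
We claim that $|\gamma_j|\le0.42\,(3/4)^j$ for all $j$. This holds for $j\le2$, since $\gamma_0=\gamma_1=0.3085\ldots$ and $\gamma_2=0.1018\ldots$. If it holds up to some $j\ge2$, then \eqref{eq:recurrence} and $0.42\cdot16/9<3/4$ give
\[
(j+1)|\gamma_{j+1}|\le0.42\Bigl(\frac34\Bigr)^{j+1}\Bigl(\frac43|1-j\varepsilon|+\frac34j\Bigr).
\]
The last bracket is at most $j+1$, because $\frac43\max\{1,j/32\}\le1+j/4$. This proves the claim.

The series therefore converges for $|s|<4/3$ and solves \eqref{eq:ode}. On $[0,s_*]$ we have $|\gamma|\le0.42/0.7375<1$. Also $\gamma>0$ there, since $\gamma(0)>0$ and a nonzero solution cannot vanish. The terms $a_j=\gamma_js_*^j$ satisfy
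\[
\sum_{j\ge12}|a_j|\le\frac{0.42\cdot0.2625^{12}}{0.7375}<6.2\cdot10^{-8}.
\]
Table~\ref{tab:series} lists the first twelve terms, computed from \eqref{eq:recurrence}.

\begin{table}[htbp]
\centering
\caption{The terms $a_j=\gamma_j(7/20)^j$, each with error less than $10^{-9}$.}
\label{tab:series}
\begin{tabular}{rr@{\hspace{2em}}rr@{\hspace{2em}}rr}
\toprule
$j$&$a_j$&$j$&$a_j$&$j$&$a_j$\\\midrule
0&$0.308577576$&4&$-0.000700714$&8&$0.000000617$\\
1&$0.108002151$&5&$-0.000088498$&9&$-0.000000037$\\
2&$0.012480819$&6&$0.000007269$&10&$-0.000000029$\\
3&$-0.001356109$&7&$0.000004493$&11&$-0.000000004$\\
\bottomrule
\end{tabular}
\end{table}

The entries sum to $0.426927534$. Hence
\[
\gamma(s_*)>0.426927534-1.2\cdot10^{-8}-6.2\cdot10^{-8}>0.4269274.
\]
After division by $j+1$, the entries sum to less than $0.366246668$. With these weights, the rounding errors contribute less than $4\cdot10^{-9}$ and the tail contributes less than $5\cdot10^{-9}$. Thus
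\[
\frac1{s_*}\int_0^{s_*}\gamma(s)\,ds=\sum_{j\ge0}\frac{a_j}{j+1}<0.36624668.\qedhere
\]
\end{proof}

\end{document}
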